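\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Chkr}{\mathrm{Chkr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{Fact}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Branched Dirac operators, twisted K-homology,\\ and local index formula in optimal dimension}
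\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
Consider a class in the twisted K-homology of a closed manifold or finite complex, with an arbitrary Dixmier-Douady class, and let $d$ be the least integer such that it comes from the $d$-skeleton. We represent the class by a spectral triple of spectral dimension $d$ and give a local formula for its Connes-Chern character. The formula contains Zhang's formula for the projective spectral triple as a special case. We prove that no representative has smaller dimension, even when the class is torsion. The same method determines the Schatten-smooth elements of $\mathrm{Ext}(X)$, which Gong had classified modulo torsion.

\section*{Introduction}

A spectral triple determines a K-homology class. It also has a dimension, which is read off from the growth of the spectrum of its Dirac operator. We recall three kinds of examples.
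\begin{enumerate}
\item The \emph{spin spectral triple} of a closed spin manifold $M$. It represents the fundamental class, and its Connes-Chern character is the current $\hat A(M)\frown[M]$ (Connes \cite{NDG}).
\item The \emph{projective spectral triple} of Zhang \cite{Zhang}, for a closed oriented manifold $M$. It represents the fundamental class in K-homology twisted by $W_3(M)$. The main theorem of \cite{Zhang} says that, in even dimensions, its character is again given by $\hat A(M)\frown[M]$.
\item Push-forwards of Dirac operators from an auxiliary manifold. In the twisted setting these are the geometric cycles of Wang \cite{Wang}, Baum-Carey-Wang \cite{BCW} and Deeley-Goffeng \cite{DG}.
\end{enumerate}
The first two examples concern one class and one twist, of order at most two. The third is much more general, but the dimension of the auxiliary manifold is not determined by the class.

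In this paper we extend Zhang's theorem to every twist and every class, in the smallest possible dimension. Let $\bA$ be an Azumaya algebra, of finite or infinite rank, over a closed manifold or a finite complex $X$. For $z\in K^\bullet(\bA)$ let $d=\dim z$ be the least integer such that $z$ comes from the $d$-skeleton of $X$. Our main result (Theorem \ref{main}) states the following for $d\ge1$.
\begin{itemize}
\item The class $z$ is represented by a spectral triple that obeys a Weyl law with exponent $d$.
\item The Connes-Chern character of this triple is given by an explicit current supported on the $d$-skeleton.
\item Every spectral triple representing $z$ has spectral growth at least of order $\Lambda^d$.
\end{itemize}
Thus \emph{$z$ has a $p$-summable spectral triple over the smooth algebra if and only if $p>\dim z$}. When $\dim z\geq2$ the same holds for Fredholm modules.

Several related results are known. Cohomological index formulas for general twists are given by Carey-Wang \cite{CW}. Benameur-Gorokhovsky \cite{BG} proved a local index theorem for projective families whose twist becomes torsion on the total space. Recently Deeley-Goffeng-Lorenzo \cite{DGL} obtained finitely summable representatives of K-homology classes with coefficients in finite rank Azumaya bundles, also for proper group actions. The question of the least degree of summability goes back to Douglas \cite{Douglas} and Douglas-Voiculescu \cite{DV}, who asked which extensions of $C(X)$ are smooth with respect to a Schatten class. Gong \cite{Gong} answered it for finite complexes \emph{modulo torsion}. Obstructions that come from traces or from the Connes-Chern character vanish on torsion classes. To our knowledge the integral answer is new even without a twist. Corollary \ref{ext} gives it for extensions, and removes the words ``modulo torsion'' from Gong's theorem.

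In Section \ref{prelim} we fix definitions. In Section \ref{branched} we introduce branched cycles, which are geometric cycles based on a multivalued map, and compute their characters. This is a Chern-Weil computation starting from the theorems of Connes and Zhang, with the map of Gorokhovsky \cite{Gor} and Mathai-Stevenson \cite{MS}. In Section \ref{glue} we show that every class of dimension $d$ comes from a branched cycle on the $d$-torus. Without twist or smoothness, such a statement follows from Segal's model of connective K-homology \cite{Segal}. Our proof uses a twisted version of the dual algebra of Kasparov-Skandalis \cite{KS}, in the form given by Emerson-Meyer \cite{EM}.

The lower bounds are proved in Section \ref{spectral}. We collapse $X$ towards a skeleton along a randomly translated grid, an idea taken from the deformation theorem of Federer-Fleming \cite{FF}. If a Fredholm module has small commutators, then for a suitable translation it almost commutes with all sections supported off the skeleton. This forces its class onto the skeleton, and no Chern character is involved. Section \ref{extensions} adapts the argument to extensions. In Section \ref{final} we obtain the main result and give examples.

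\section{Azumaya bundles, twisted K-homology, and the dimension of a class}\label{prelim}

Throughout, $X\subset\R^n$ is a compact set with a finite triangulation that is smooth on each closed simplex. Compact submanifolds and finite simplicial complexes are examples. Such an $X$ is a retract of a neighbourhood. Its coordinate functions are $x=(x_1,\dots,x_n)$, and its $k$-skeleton is $X^{(k)}$. Smooth objects on $X$ are restrictions of smooth objects on a neighbourhood.

Let $A$ be a smooth Azumaya bundle on $X$. Its fibre is $\K(H)$, for a separable Hilbert space $H$ of finite or infinite dimension, and its transition functions are norm-smooth maps to $\mathrm{PU}(H)$. We write $\bA$ for the $C^*$-algebra of continuous sections and $\A$ for the algebra of smooth trace class sections. For $Y\subset X$ locally closed, $\bA_Y$ is the algebra of sections over $Y$ that vanish at infinity. The twisted K-homology of $X$ is $K^\bullet(\bA)=KK_\bullet(\bA,\C)$. We use the standard properties of KK-theory as in \cite{Bl,HR}.

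\begin{defn}
The \emph{dimension} $\dim z$ of a class $z$ in $K^0(\bA)$ or $K^1(\bA)$ is the least $k\ge0$ such that $z$ lies in the image of $K^\bullet(\bA_{X^{(k)}})$.
\end{defn}

This is the filtration degree in the Atiyah-Hirzebruch spectral sequence. Cellular approximation and homotopy invariance give the first fact below, which shows that the triangulation is irrelevant. The second follows from the exact sequence of the pair $(X^{(k)},X^{(k-1)})$.

\begin{Fact}\label{cellular}
Let $Y$ be compact and metrizable. Suppose $p:Y\to X$ is homotopic to a map that factors through a finite complex of dimension at most $k$. Then every class in the image of $K^\bullet(C(Y,p^*A))\to K^\bullet(\bA)$ has dimension at most $k$.
\end{Fact}

\begin{Fact}\label{parity}
A nonzero class has the same parity as its dimension.
\end{Fact}

Classes of dimension zero are integer combinations of point evaluations. They are represented with $D=0$, and we leave them aside.

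All Hilbert spaces are separable, representations may be degenerate, and even cycles carry the usual grading. A \emph{Fredholm module} $(\HH,F)$ over $\bA$ is a representation together with a self-adjoint contraction $F$ such that $[F,a]$ and $(1-F^2)a$ are compact. It is \emph{$p$-summable} if these operators lie in the Schatten class $\LL^p$ for all $a\in\A$.

A \emph{spectral triple} $(\A,\HH,D)$ is a representation of $\bA$ together with a self-adjoint operator $D$ such that each $a\in\A$ preserves the domain of $D$, $[D,a]$ is bounded, and $a(D+i)^{-1}$ is compact. It is \emph{$p$-summable} if $a(1+D^2)^{-p/2}\in\LL^1$ for all $a\in\A$. Its counting functions are
$$\NN_a(\Lambda)=\operatorname{Tr}\big(a^*\,1_{[-\Lambda,\Lambda]}(D)\,a\big),\qquad a\in\A.$$
By dominated convergence, $p$-summability implies $\NN_a(\Lambda)=o(\Lambda^p)$.

Let $\nabla$ be a connection on $A$. There is a $2$-form $\Theta$ with values in the multiplier bundle of $A$ such that $\ad\Theta=\nabla^2$. The $3$-form $h=\nabla\Theta$ is scalar and closed, and up to a constant it represents the Dixmier-Douady class. Put
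$$\Chkr(a_0,\dots,a_k)=\int_{\Delta^k}\tr\big(a_0e^{-s_0\Theta}(\nabla a_1)e^{-s_1\Theta}\cdots(\nabla a_k)e^{-s_k\Theta}\big)\,ds.$$
This is a chain map from the periodic cyclic complex to differential forms with the differential $\dd+h\wedge$. For a closed manifold it identifies $HP_\bullet(\A)$ with twisted de Rham cohomology \cite{Gor,MS}. Cyclic theories are always the continuous ones.

\section{Branched cycles and their Chern characters}\label{branched}

In this section we enlarge the class of projective spectral triples and compute the characters of the new triples. Let $N$ be a closed oriented Riemannian manifold of dimension $d$. We allow two choices of an algebra bundle $B$ on $N$ and a spectral triple $\varsigma_N$ over its smooth sections:
\begin{enumerate}
\item[(i)] $N$ is spin, $B=\C$, and $\varsigma_N$ is the spin spectral triple;
\item[(ii)] $d$ is even, $B=\C l(T^*N)$, and $\varsigma_N$ is the projective spectral triple.
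\end{enumerate}
Let $\nabla^0$ be the Levi-Civita connection on $B$, and let $\Theta^0$ be the traceless lift of its curvature. In case (i) these are $\dd$ and $0$.

\begin{Fact}[\cite{NDG,CM} in case (i), {\cite[\S\S2, 8]{Zhang}} in case (ii)]\label{base}
In periodic cyclic cohomology,
$$\ch[\varsigma_N]=\kappa\int_N\hat A(N)\wedge\Chkr,\qquad \hat A(N)=\det\nolimits^{1/2}\Big(\frac{R/2}{\sinh (R/2)}\Big),$$
where the normalizing constant $\kappa\neq0$ depends only on $d$ and on the case.
\end{Fact}

\begin{defn}
A \emph{branched cycle} on $N$ for $(X,A)$ consists of the following data.
\begin{enumerate}
\item Finitely many \emph{branches} $(q_i,\alpha_i)$. Here $q_i:N\to X$ is smooth as a map to $\R^n$, $L_i$ is a Hilbert space, and $\alpha_i:q_i^*A\to B\otimes\K(L_i)$ is a smooth isomorphism. We put $L=\bigoplus_iL_i$. For a form $\eta$ with values in the multiplier bundle of $A$, we put $\pi(\eta)=\bigoplus_i\alpha_i(q_i^*\eta)$.
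\item A norm-smooth projection-valued section $e$ of $B\otimes\mathbb B(L)$ that commutes with every $\pi(\eta)$.
\end{enumerate}
Then $\phi(a)=e\pi(a)$ is a continuous $*$-homomorphism from $\A$ to the algebra $\mathcal B_L$ of smooth sections of $B\otimes\LL^1(L)$. The \emph{spectral triple $\varsigma$ of the cycle} is the pull-back by $\phi$ of the triple $\varsigma_N\otimes L$, whose Dirac operator is $D_N\otimes 1$.
\end{defn}

The projection $e$ can mix two branches only where they coincide.

For a $1$-form $\omega$ with values in $B\otimes\mathbb B(L)$, write
$$\nabla^\omega=\nabla^0+\ad\omega,\qquad \Theta^\omega=\Theta^0+\nabla^0\omega+\omega^2.$$
Then $\nabla^\omega\Theta^\omega=0$. Two connections on an Azumaya bundle differ by an inner one-form, so we can choose a block diagonal $\omega$ with $\nabla^\omega\pi(\eta)=\pi(\nabla\eta)$. The form $\beta=\Theta^\omega-\pi(\Theta)$ is then block diagonal with scalar blocks. Define the \emph{twisting curvature} and the \emph{branch forms} by
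$$T=e\beta e+e(\nabla^\omega e)^2,\qquad \ch_i=\text{the $i$-th diagonal block of } e\exp(-T).$$

\begin{thm}\label{local}
The forms $\ch_i$ are scalar. The current
\begin{equation}\label{current}
C(\eta)=\kappa\sum_i\int_N\hat A(N)\wedge\ch_i\wedge q_i^*\eta
\end{equation}
vanishes on the image of $\dd+h\wedge$, and $\ch[\varsigma]=C\circ\Chkr$ in $HP^\bullet(\A)$.
\end{thm}

\begin{proof}
Let $\Chkr^\gamma$ be the map for $\mathcal B_L$ built from $(\nabla^\gamma,\Theta^\gamma)$. The character of $\varsigma_N\otimes L$ is the cup product of $\ch[\varsigma_N]$ with the trace of $\LL^1(L)$. By Fact \ref{base} and naturality,
\begin{equation}\label{pullback}
\ch[\varsigma]=\kappa\int_N\hat A(N)\wedge\Chkr^\gamma\circ\phi
\end{equation}
for $\gamma=0$. The same then holds for every $\gamma$. Indeed, apply the chain map $\Chkr^{t\gamma}$ on $N\times[0,1]$ and integrate over $t$; this gives a chain homotopy.

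Let $\mathcal Z$ be the graded commutant of the forms $\pi(\eta)$. It is an algebra, it is preserved by $\nabla^\omega$, and it contains $e$ and $\beta$. Hence it contains $T$. The $i$-th diagonal block of an element of $\mathcal Z$ commutes with $B\otimes\K(L_i)$, so it is scalar.

Take $\gamma=\omega+(2e-1)\nabla^\omega e$. Since $\gamma-\omega\in\mathcal Z$, we have $\nabla^\gamma\pi(\eta)=\pi(\nabla\eta)$. The usual computation for a Grassmann connection gives
$$\nabla^\gamma e=0,\qquad e\Theta^\gamma=\Theta^\gamma e=e\Theta^\omega e+e(\nabla^\omega e)^2=e\pi(\Theta)+T.$$
In particular $\nabla^\gamma\phi(a)=e\pi(\nabla a)$. The even form $T$ commutes with $e$ and with all $\pi(\eta)$, so the factors $\exp(-s_jT)$ can be collected:
\begin{align*}
\Chkr^\gamma(\phi a_0,\dots,\phi a_k)
&=\int_{\Delta^k}\tr\Big(e\exp(-T)\,\pi\big(a_0e^{-s_0\Theta}\cdots(\nabla a_k)e^{-s_k\Theta}\big)\Big)ds\\
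&=\sum_i\ch_i\wedge q_i^*\Chkr(a_0,\dots,a_k).
\end{align*}
With (\ref{pullback}) this proves the formula for $\ch[\varsigma]$.

Finally, use a partition of unity to choose $a\in\A$ with $\tr a=1$. For a scalar form $\eta$ we have $\sum_i\ch_i\wedge q_i^*\eta=\tr(e\exp(-T)\pi(a\eta))$. The Bianchi identity gives $\nabla^\gamma T=-e\pi(h)$. Since $\tr\nabla a=0$, the exterior derivative of this form is $\sum_i\ch_i\wedge q_i^*(\dd\eta+h\wedge\eta)$. Stokes' theorem completes the proof.
\end{proof}

\begin{remark}\label{zhang}
Take $N=X=M$ in case (ii), with $A=B$, the identity as the only branch, and $e=1$. Then $\varsigma$ is the projective spectral triple and $T=0$, so Theorem \ref{local} reduces to Zhang's formula.
\end{remark}

\section{Gluing branches over a triangulation}\label{glue}

In this section we construct a branched cycle on the torus $\T^d=\R^d/2\pi\Z^d$ for every class of dimension $d\geq1$.

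A homomorphism $\mu:P\otimes Q\to G$ of separable nuclear $C^*$-algebras induces a slant product
$$\mu_\#:K_\bullet(Q)\to KK_\bullet(P,G),\qquad w\mapsto(1_P\otimes w)\otimes_{P\otimes Q}[\mu].$$

\begin{lem}\label{five}
Let $I\subset P$ and $J\subset Q$ be ideals with $\mu(I\otimes J)=0$. Let $\mu':P/I\otimes J\to G$ and $\mu'':I\otimes Q/J\to G$ be the induced homomorphisms. If $\mu'_\#$ and $\mu''_\#$ are isomorphisms, then so is $\mu_\#$.
\end{lem}

\begin{proof}
The three slant products map the six-term sequence of $K_\bullet(J)$, $K_\bullet(Q)$, $K_\bullet(Q/J)$ to that of $KK_\bullet(P/I,G)$, $KK_\bullet(P,G)$, $KK_\bullet(I,G)$. The squares without boundary maps commute by naturality.

The algebra $(P\otimes Q)/(I\otimes J)$ is an extension of $P/I\otimes Q/J$ by $(P/I\otimes J)\oplus(I\otimes Q/J)$. Its class is $(1\otimes\partial_Q,\partial_P\otimes1)$, where $\partial_P$ and $\partial_Q$ are the classes of the two given extensions. Since $\mu'+\mu''$ extends to this algebra,
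$$(1\otimes\partial_Q)\otimes[\mu']+(\partial_P\otimes1)\otimes[\mu'']=0.$$
So the boundary squares commute up to sign, and the five lemma applies.
\end{proof}

Let $Y$ be the barycentric subdivision of $X^{(d)}$, and let $l$ be the number of its simplices. Give the barycentre of a $j$-simplex the colour $j$. The vertices of a closed simplex $\sigma$ of $Y$ then have distinct colours, which form a set $\nu(\sigma)\subset\{0,\dots,d\}$. In the affine space $\EE=\{y\in\R^{d+1}\mid y_0+\dots+y_d=1\}$ put
$$O_\sigma=\{y\mid y_i<0\ \ \forall i\notin\nu(\sigma)\},\qquad R_\sigma=\{y\in O_\sigma\mid y_i\ge0\ \ \forall i\in\nu(\sigma)\},$$
and $O_\emptyset=\emptyset$. Then $O_\sigma$ is the disjoint union of the $R_\upsilon$ over the nonempty faces $\upsilon$ of $\sigma$. If $\sigma$ and $\tau$ are faces of one simplex, then $O_\sigma\cap O_\tau=O_{\sigma\cap\tau}$.

Let $\theta(t)=te^{-1/t}$ for $t>0$, and $\theta(t)=0$ otherwise. Define the smooth map $q_\sigma:O_\sigma\to\sigma$ by the barycentric coordinates $\theta(y_i)/\sum_j\theta(y_j)$, $i\in\nu(\sigma)$. For a face $\upsilon$ of $\sigma$ we have $q_\sigma=q_\upsilon$ on $O_\upsilon$.

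Simplices are contractible. So we can choose smooth trivializations $\alpha_\sigma$ of $A$ over each $\sigma$, and smooth maps $g_{\sigma\tau}:\sigma\cap\tau\to\mathrm U(H)$ with $\alpha_\sigma=\mathrm{Ad}(g_{\sigma\tau})\alpha_\tau$ and $g_{\sigma\sigma}=1$. Let $\bQ\subset C_0(\EE,\mathbb B(H^l))$ consist of the matrices with entries
$$b_{\sigma\tau}=f_{\sigma\tau}\cdot(g_{\sigma\tau}\circ q_{\sigma\cap\tau}),\qquad f_{\sigma\tau}\in C_0(O_{\sigma\cap\tau}).$$
The $g_{\sigma\tau}$ satisfy the cocycle identity up to scalars, so $\bQ$ is a $C^*$-algebra. It is separable, and it is nuclear because its fibres over $\EE$ are finite dimensional. The formula
$$\mu(a\otimes b)_{\sigma\tau}=(\alpha_\sigma(a)\circ q_\sigma)\,b_{\sigma\tau}=b_{\sigma\tau}\,(\alpha_\tau(a)\circ q_\tau)$$
defines a homomorphism $\mu:\bA_Y\otimes\bQ\to C_0(\EE,\K(H^l))$.

\begin{prop}\label{dual}
The map $\mu_\#:K_\bullet(\bQ)\to KK_\bullet(\bA_Y,C_0(\EE))$ is an isomorphism.
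\end{prop}

\begin{proof}
List the simplices in order of nondecreasing dimension, and let $Y_k$ be the union of the first $k$. Let $W^k_{\sigma\tau}$ be the union of the open sets $O_\upsilon$ with $\upsilon\subset\sigma\cap\tau\cap Y_k$. The conditions $f_{\sigma\tau}\in C_0(W^k_{\sigma\tau})$ define an ideal $\bQ_k$ of $\bQ$, because $W^k_{\sigma\tau}\cap O_{\tau\cap\tau'}\subset W^k_{\sigma\tau'}$. We have $\bQ_0=0$ and $\bQ_l=\bQ$. Since $q_\sigma(W^k_{\sigma\tau})\subset Y_k$, the map $\mu$ descends to $\bA_{Y_k}\otimes\bQ_k$.

Let $\upsilon$ be the $k$-th simplex, with interior $\upsilon^\circ$ and dimension $s$. Then $\mu$ vanishes on $\bA_{\upsilon^\circ}\otimes\bQ_{k-1}$. By Lemma \ref{five} and induction, it is enough to treat the induced map $\mu''$ on $\bA_{\upsilon^\circ}\otimes\bQ_k/\bQ_{k-1}$.

The set $W^k_{\sigma\tau}\setminus W^{k-1}_{\sigma\tau}$ is $R_\upsilon$ if $\upsilon\subset\sigma\cap\tau$, and is empty otherwise. Conjugation by $\mathrm{diag}(g_{\sigma\upsilon}\circ q_\upsilon)_{\sigma\supset\upsilon}$ therefore identifies $\bQ_k/\bQ_{k-1}$ with a full matrix algebra over $C_0(R_\upsilon)$. Put $V=(-\infty,0)^{d-s}$. The map
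$$R_\upsilon\to\upsilon\times V,\qquad y\mapsto\big(q_\upsilon(y),(y_i)_{i\notin\nu(\upsilon)}\big)$$
is continuous and proper. It is also bijective: the coordinates in $V$ determine $\sum_{i\in\nu(\upsilon)}y_i$, and for given barycentric coordinates $t_i$ there is exactly one $\lambda>0$ for which the numbers $y_i=\theta^{-1}(\lambda t_i)$ have this sum. So it is a homeomorphism, and the inclusion of $C_0(V)$ in the $(\upsilon,\upsilon)$ corner of $\bQ_k/\bQ_{k-1}$ is an isomorphism on K-theory.

On $\bA_{\upsilon^\circ}\otimes C_0(V)$, the map $\mu''$ is the isomorphism
$$\K(H)\otimes C_0(\upsilon^\circ)\otimes C_0(V)\cong\K(H)\otimes C_0(\operatorname{int}R_\upsilon),$$
followed by extension by zero into a corner of $C_0(\EE,\K(H^l))$. The latter is a KK-equivalence, since $\operatorname{int}R_\upsilon$ is a nonempty convex open set. By Bott periodicity $\mu''_\#$ is an isomorphism.
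\end{proof}

\begin{thm}\label{exist}
Every class $z$ of dimension $d\ge1$ is represented by a branched cycle on $\T^d$, with $B=\C$, whose branches take values in $X^{(d)}$.
\end{thm}

\begin{proof}
By Fact \ref{parity}, $z$ lifts to $K^d(\bA_Y)$. Identify $\EE$ diffeomorphically with an open ball in $\T^d$. The restriction of $[\varsigma_{\T^d}]$ to this ball gives the Bott isomorphism $KK_0(\bA_Y,C_0(\EE))\cong K^d(\bA_Y)$. By Proposition \ref{dual}, the lift of $z$ corresponds to some $w\in K_0(\bQ)$.

Let $O^\epsilon_\sigma\subset O_\sigma$ be the compact set on which $|y|\le1/\epsilon$ and $y_i\le-\epsilon$ for all $i\notin\nu(\sigma)$. The matrices with $f_{\sigma\tau}$ supported in $O^\epsilon_{\sigma\cap\tau}$ form a $C^*$-subalgebra $\bQ^\epsilon$. The smooth elements of $\bigcup_\epsilon\bQ^\epsilon$ are dense in $\bQ$. By holomorphic functional calculus, $w=[e]-[e_0]$ for a smooth projection $e\in\mathrm M_k(\bQ^\epsilon+\C1)$ with scalar part $e_0\in\mathrm M_k(\C)$.

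Choose $\chi_\sigma\in C_c^\infty(O_\sigma,[0,1])$ equal to $1$ near $O^\epsilon_\sigma$, and a vertex $v_\sigma$ of $\sigma$. In barycentric coordinates put
$$\tilde q_\sigma=\chi_\sigma q_\sigma+(1-\chi_\sigma)v_\sigma.$$
Both $e$ and $\tilde q_\sigma$ are constant outside a compact subset of $\EE$, so they extend smoothly to $\T^d$. As branches take $k$ copies of each $(\tilde q_\sigma,\tilde q_\sigma^*\alpha_\sigma)$. Near $O^\epsilon_{\sigma\cap\tau}$ we have $\tilde q_\sigma=\tilde q_\tau=q_{\sigma\cap\tau}$. Hence $\bQ^\epsilon$ commutes with every $\pi(\eta)$, and $e$ defines a branched cycle.

The homomorphism $a\otimes b\mapsto\pi(a)b$ on $\bA_Y\otimes(\bQ^\epsilon+\C1)$ agrees with $\mu$ on $\bA_Y\otimes\bQ^\epsilon$. So the image of $\mu_\#(w)$ in $KK_0(\bA_Y,C(\T^d))$ is $[e\pi]-[e_0\pi]$, and
$$z=(e\pi)^*[\varsigma_{\T^d}]-(e_0\pi)^*[\varsigma_{\T^d}].$$
Contracting each $\tilde q_\sigma$ to $v_\sigma$ deforms $e_0\pi$ into a homomorphism with values in the constant functions. The Dirac operator of the flat torus has index zero, so the second term vanishes.
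\end{proof}

For a bounded operator $T$, let $\|T\|_{(m)}$ be the sum of its first $m$ singular values (approximation numbers). This is the Ky Fan norm. It is invariant under adjoints and satisfies
$$\|STS'\|_{(m)}\le\|S\|\|T\|_{(m)}\|S'\|,\qquad \|T\|_{(m)}\le m\|T\|,\qquad \|T\|_{(m)}^2\le m\|T^*T\|_{(m)}.$$

\begin{prop}\label{torus}
The spectral triple of a branched cycle on $\T^d$ with $B=\C$ is $p$-summable for all $p>d$. For each $a\in\A$, the quantity $\Lambda^{-d}\NN_a(\Lambda)$ has a finite limit. The class has a Fredholm module with $F^2=1$ that is $p$-summable for all $p>d$. If $d\geq2$, this module satisfies $\|[F,a]\|_{(m)}=O(m^{1-1/d})$.
\end{prop}

\begin{proof}
Use the trivial spin structure. Then $D$ acts on the Fourier mode $k\in\Z^d$ by a Clifford matrix $c(k)$ with $c(k)^2=|k|^2$. Write $\phi(a)=\sum_u e^{iu\cdot y}\otimes\hat a_u$. The trace norms $\|\hat a_u\|_1$ decrease rapidly. This gives the summability of the triple, and
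$$\NN_a(\Lambda)=2^{\lfloor d/2\rfloor}\,\#\{k\mid |k|\le\Lambda\}\,\sum_u\|\hat a_u\|_2^2.$$

Let $F$ act on the mode $k\neq0$ by $c(k/|k|)$, and on the mode $0$ by $c$ of a unit vector. Then $[F,e^{iu\cdot y}]$ is a weighted shift with weights $O(|u|/(1+|k|))$, so its $j$-th singular value is $O(|u|j^{-1/d})$. Tensoring with $\hat a_u$ multiplies the norms $\|\cdot\|_p$ and $\|\cdot\|_{(m)}$ by at most $\|\hat a_u\|_1$. Summing over $u$ gives the remaining assertions.
\end{proof}

\section{Spectral analysis of Fredholm modules}\label{spectral}

In this section we show that the exponents in Proposition \ref{torus} cannot be improved.

Fix $d\ge1$ and a sequence of integers $m_j\ge1$, and put $r_j=m_j^{-1/d}$. A sequence of operators $T_j$ is \emph{negligible} if it is bounded in norm and $\|T_j\|_{(m_j)}/m_j\to0$. The negligible sequences form a closed $*$-ideal among the bounded sequences. Suppose $T_j(\xi)$ is uniformly bounded, norm-continuous in $\xi\in\R^n$, and negligible for each $\xi$. By dominated convergence, its integral against any $L^1$ function is negligible.

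A representation of $\bA$ gives an action of $C(X)$ on its essential subspace. On the orthogonal complement we let $C(X)$ act by evaluation at a base point. The resulting unital representation commutes with $\bA$, and we write $E(\cdot)$ for its spectral measure. For $a,b\in\bA$ and $g\in C(X)$,
\begin{equation}\label{leibniz}
[F,agb]=[F,a]gb+[aFb,g]+ag[F,b].
\end{equation}

We need three lemmas. The first is a case of the additivity of KK-theory in the second variable (cf. \cite{RS}).

\begin{lem}\label{rigid}
Let $J$ be a $C^*$-algebra with a finite composition series whose subquotients have the form $C_0(\R^k)\otimes\K(H)$. Let $F_j$ be Fredholm modules over $J$ of the same parity. If $\|[F_j,b]\|\to0$ and $\|(1-F_j^2)b\|\to0$ for every $b\in J$, then $[F_j]=0$ for all large $j$.
\end{lem}

\begin{proof}
The hypothesis says that the modules together form a Kasparov $(J,c_0)$-module with $j$-th coordinate $[F_j]$. The natural map $\bigoplus_jKK_\bullet(J,\C)\to KK_\bullet(J,c_0)$ is an isomorphism. For the subquotients this follows from Bott periodicity and the continuity of K-theory, and for $J$ it follows by the five lemma. Hence only finitely many coordinates are nonzero.
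\end{proof}

\begin{lem}\label{random}
Let $E_v$ be a measurable family of projections on a probability space, with $\int E_v\,dv\le C/m$. Then for every compact operator $T$,
$$\int\|TE_v\|^2\,dv\le(1+C)\,\|T\|\,\|T\|_{(m)}/m.$$
\end{lem}

\begin{proof}
Let $s_1\ge s_2\ge\cdots$ be the singular values of $T$, with corresponding orthonormal eigenvectors $u_k$ of $T^*T$. Then
$$\|TE_v\|^2=\|E_vT^*TE_v\|\le\sum_{k\le m}s_k^2\|E_vu_k\|^2+s_m^2.$$
Integrate, and use $s_m^2\le m^{-1}\sum_{k\le m}s_k^2\le m^{-1}\|T\|\|T\|_{(m)}$.
\end{proof}

Fix a Schwartz probability density $\psi$ on $\R^n$ whose Fourier transform is supported in $(-1,1)^n$. For a bounded operator $T$ and $t>0$ put
$$T_{\langle t\rangle}=\int\psi(\xi)\,e^{i\xi\cdot x/t}\,T\,e^{-i\xi\cdot x/t}\,d\xi.$$

\begin{lem}\label{truncate}
For every Lipschitz function $g$ on $X$, we have $\|[T_{\langle t\rangle},g]\|\le C_n\,t\Lip(g)\|T\|$.
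\end{lem}

\begin{proof}
Partition $\R^n$ into half-open cubes $Q_k$ of side $t$, with $k\in\Z^n$. We claim that $E(Q_k)T_{\langle t\rangle}E(Q_{k'})=0$ unless $k'-k\in\{-1,0,1\}^n$. On Hilbert-Schmidt operators, the map $T\mapsto T_{\langle t\rangle}$ is the function $\hat\psi((x'-x)/t)$ of the left and right multiplications $x$ and $x'$. This proves the claim for such $T$, and the general case follows by bounded strong approximation.

Let $g'$ be constant on each $Q_k\cap X$, equal there to a value $g_k$ of $g$. Then $\|g-g'\|\le\sqrt n\,t\Lip(g)$, and
$$[T_{\langle t\rangle},g']=\sum_{u\in\{-1,0,1\}^n}\ \sum_k(g_{k+u}-g_k)\,E(Q_k)T_{\langle t\rangle}E(Q_{k+u}).$$
For fixed $u$ the terms have orthogonal ranges and orthogonal supports. So each inner sum has norm at most $2\sqrt n\,t\Lip(g)\|T\|$.
\end{proof}

The next proposition is the central step.

\begin{prop}\label{key}
Let $F_j$ be Fredholm modules over $\bA$ of the same parity. Suppose that for all $a\in\bA$ and $\xi\in\R^n$ the sequences
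$$(1-F_j^2)a\qquad\text{and}\qquad[F_j,\,a\,e^{i\xi\cdot x/r_j}]$$
are negligible. Then $\dim[F_j]<d$ for all large $j$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed ideal.} The hypothesis is unchanged by a dilation of $\R^n$. So we may assume that a retraction $\varrho$ onto $X$ is defined at all points within $\ell^\infty$-distance $3$ of $X$. Let $\Sigma$ be the $(d-1)$-skeleton of the unit cubical grid, and let $W$ be the union of the closed unit cubes of the grid that meet $X$. Put
$$Z=\{(x,y)\in W\times\R^n\mid |x-y|_\infty\le1\},\qquad Z_0=\{(x,y)\in Z\mid y\in\Sigma\},$$
and $p(x,y)=\varrho(x)$. Let $J\subset C(Z,p^*A)$ be the ideal of sections that vanish on $Z_0$. Since $(Z,Z_0)$ is a compact polyhedral pair, Lemma \ref{rigid} applies to $J$.

On $Z_0$ the map $p$ is homotopic to $(x,y)\mapsto\varrho(y)$, which factors through a finite subcomplex of $\Sigma$. By exactness and Fact \ref{cellular}, if a class over $Z$ restricts to zero on $J$, then its image under $p_*$ has dimension less than $d$.

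\emph{Step 2: collapsing maps.} For $0<r\le1$ let
$$\varphi_r(t)=\lfloor t\rfloor+\min\big((t-\lfloor t\rfloor)/r,\ 1\big).$$
This function is $r^{-1}$-Lipschitz and satisfies $0\le\varphi_r(t)-t\le1$. Its value is an integer unless $0<t-\lfloor t\rfloor<r$. For $v\in[0,1]^n$ define
$$\gamma_{j,v}:X\to Z,\qquad\gamma_{j,v}(x)=\big(x,\ (\varphi_{r_j}(x_i-v_i))_{i=1}^n\big).$$
Then $p\circ\gamma_{j,v}=\mathrm{id}_X$. Let $E_{j,v}$ be the spectral projection, in the $j$-th module, of the set $\{x\mid\gamma_{j,v}(x)\notin Z_0\}$. A point $x$ lies in this set only if at least $d$ of the numbers $x_i-v_i$ have fractional part in $(0,r_j)$. By Fubini's theorem,
\begin{equation}\label{mean}
\int_{[0,1]^n}E_{j,v}\,dv\le\binom nd r_j^d=\binom nd\frac1{m_j}.
\end{equation}

\emph{Step 3: choice of the translation.} Let $a,b$ range over a countable dense subset of $\bA$, and let $k$ range over the positive integers. By (\ref{leibniz}), $[aF_jb,e^{i\xi\cdot x/r_j}]$ is compact and negligible for each $\xi$. Hence so is
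$$aF_jb-(aF_jb)_{\langle r_j/k\rangle}=\int\psi(\xi)\,[aF_jb,e^{ik\xi\cdot x/r_j}]\,e^{-ik\xi\cdot x/r_j}\,d\xi.$$
Consider these sequences, the sequences $[F_j,a]$ and $(1-F_j^2)a$, and all their adjoints. Enumerate them as $(T_j^{1}),(T_j^{2}),\dots$, each rescaled to be bounded by $1$. By Lemma \ref{random} and (\ref{mean}),
$$\int\sum_s2^{-s}\|T^s_jE_{j,v}\|^2\,dv\longrightarrow0\qquad(j\to\infty).$$
So there are translations $v_j$ such that the projections $E_j=E_{j,v_j}$ satisfy
\begin{equation}\label{small}
\|T_j^sE_j\|\to0\quad\text{for every } s.
\end{equation}

\emph{Step 4: almost commutation.} Push $F_j$ forward by $\gamma_j=\gamma_{j,v_j}$ to a Fredholm module over $C(Z,p^*A)$. Its image under $p_*$ is $[F_j]$. We check the hypothesis of Lemma \ref{rigid} for its restriction to $J$.

The ideal $J$ is the closed span of the sections $f\cdot p^*(ab)$, where $a,b$ are as in Step 3 and $f$ is a Lipschitz function on $Z$ that vanishes on $Z_0$. Such a section acts by $ag_jb$, where $g_j=f\circ\gamma_j$. We have
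$$g_j=E_jg_j=g_jE_j,\qquad\|g_j\|\le\|f\|_\infty,\qquad\Lip(g_j)\le C_f/r_j.$$
By (\ref{small}), the operators $(1-F_j^2)ag_jb$, $[F_j,a]g_jb$ and $ag_j[F_j,b]$ tend to zero in norm. So does the commutator of $g_j$ with $aF_jb-(aF_jb)_{\langle r_j/k\rangle}$, for each $k$. Lemma \ref{truncate} now gives
$$\limsup_j\|[aF_jb,g_j]\|\le C_nC_f\|a\|\|b\|/k$$
for every $k$. By (\ref{leibniz}), $\|[F_j,ag_jb]\|\to0$.

Thus for large $j$ the class $(\gamma_j)_*[F_j]$ restricts to zero on $J$. By Step 1, $\dim[F_j]<d$.
\end{proof}

\begin{thm}\label{kyfan}
For each $d\geq1$ there are a finite set $S\subset\A$ and a constant $c>0$ with the following property. For every Fredholm module with $\dim[F]\ge d$ and every $m\ge1$,
\begin{equation}\label{lower}
\sum_{a\in S}\Big(m^{1/d}\,\|[F,a]\|_{(m)}+\|(1-F^2)a\|_{(m)}\Big)\ge c\,m.
\end{equation}
\end{thm}

\begin{proof}
Let $\A_0=\{a_1,a_2,\dots\}\subset\A$ be dense in $\bA$, and closed under products and under multiplication by the coordinates. Suppose the theorem is false. Then for each $j$ there are $F_j$ with $\dim[F_j]\ge d$ and $m_j$ that violate (\ref{lower}) with $S=\{a_1,\dots,a_j\}$ and $c=1/j$. Pass to a subsequence of constant parity.

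For $a\in\A_0$, the sequence $(1-F_j^2)a$ is negligible and $\|[F_j,a]\|_{(m_j)}=o(m_jr_j)$. Applying (\ref{leibniz}) with $g=x_k$ gives $\|[aF_jb,x_k]\|_{(m_j)}=o(m_jr_j)$ for $a,b\in\A_0$. By Duhamel's formula,
$$\|[aF_jb,e^{i\xi\cdot x/r_j}]\|_{(m_j)}\le r_j^{-1}\sum_k|\xi_k|\,\|[aF_jb,x_k]\|_{(m_j)}=o(m_j).$$
By (\ref{leibniz}) again, $[F_j,ab\,e^{i\xi\cdot x/r_j}]$ is negligible. The products $ab$ are dense in $\bA$, so Proposition \ref{key} applies. This contradicts $\dim[F_j]\ge d$.
\end{proof}

\begin{cor}\label{weyl}
With $S$ as above, there is $c'>0$ with the following property. Let $(\A,\HH,D)$ be a spectral triple whose class has dimension at least $d$, and let $\ell>0$ be an upper bound for $\sum_{a\in S}\|[D,a]\|$. Then
$$\sum_{a\in S}\NN_a(\Lambda)\ge c'(\Lambda/\ell)^d\qquad\text{for all }\Lambda\ge\ell/c'.$$
\end{cor}

\begin{proof}
Fix a smooth, odd, nondecreasing function $\chi$ equal to $1$ on $[1,\infty)$. The Fredholm module $F=\chi(D/\Lambda)$ represents the class of $D$. Fourier inversion and Duhamel's formula give the standard estimate $\|[F,a]\|\le C_0\|[D,a]\|/\Lambda$, where $C_0$ depends only on the $L^1$ norm of the Fourier transform of $\chi'$. The Hilbert-Schmidt norm of $(1-F^2)a$ is at most $\NN_a(\Lambda)^{1/2}$. So (\ref{lower}) gives
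$$c\,m\le C_0\,\ell\,m^{1+1/d}/\Lambda+\sqrt m\sum_{a\in S}\NN_a(\Lambda)^{1/2}.$$
For $\Lambda\ge2C_0\ell/c$ take $m=\lfloor(c\Lambda/2C_0\ell)^d\rfloor$. The first term on the right is then at most $cm/2$, and hence $\sum_{a\in S}\NN_a(\Lambda)\ge c^2m/(4|S|)$.
\end{proof}

\begin{remark}
For Dirac operators coupled to vector bundles, a bound of this kind, uniform in the bundle and connection, is due to Vafa-Witten \cite{VW}. Moscovici \cite{Mos} proved related inequalities for spectral triples satisfying Poincar\'e duality. Corollary \ref{weyl} assumes nothing about $D$ except the dimension of its class.
\end{remark}

\section{Smooth extensions}\label{extensions}

In this section $A=\C$. We identify $K^1(C(X))$ with the group $\mathrm{Ext}(X)$ of classes of unital monomorphisms $\tau$ from $C(X)$ to the Calkin algebra of a Hilbert space $\HH$. An extension with commutators in a Schatten class is not given as the compression of a summable Fredholm module, so a further argument is needed. We construct a different dilation at each scale.

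\begin{thm}\label{tuple}
Suppose $d=\dim[\tau]\geq1$, and let $T_1,\dots,T_n$ be self-adjoint lifts of $\tau(x_1),\dots,\tau(x_n)$. Then
$$\liminf_{m\to\infty}\ m^{2/d-1}\sum_{k,l}\|[T_k,T_l]\|_{(m)}>0.$$
\end{thm}

\begin{proof}
Otherwise there are $m_j\to\infty$ and $0<\epsilon_j\to0$ with $\sum_{k,l}\|[T_k,T_l]\|_{(m_j)}\le\epsilon_j^2m_jr_j^2$. Put $t_j=\epsilon_jr_j$. Below, $\zeta_j$ denotes any sequence in $\R^n$ with $r_j|\zeta_j|$ bounded.

Our first isometry is an approximate joint measurement in the sense of Arthurs-Kelly \cite{AK}. Let $\vartheta$ be a smooth function of $L^2$ norm one supported in the unit ball, and put $\vartheta_j(\xi)=t_j^{n/2}\vartheta(t_j\xi)$. Define
$$V_j':\HH\to L^2(\R^n,\HH),\qquad(V_j'\eta)(\xi)=\vartheta_j(\xi)\,e^{-i\xi\cdot T}\eta.$$
On the target let $x_k=i\partial/\partial\xi_k$, so that $e^{i\zeta\cdot x}$ is translation by $\zeta$. Then $e^{i\zeta\cdot x}V'_j-V'_je^{i\zeta\cdot T}$ sends $\eta$ to
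$$\big(\vartheta_j(\xi-\zeta)-\vartheta_j(\xi)\big)e^{-i(\xi-\zeta)\cdot T}\eta+\vartheta_j(\xi)R(\xi)\eta,$$
where $R(\xi)=e^{-i(\xi-\zeta)\cdot T}-e^{-i\xi\cdot T}e^{i\zeta\cdot T}$. The first summand has operator norm $O(t_j|\zeta|)$. Call the second summand $G$. We have $\|R(\xi)\|\le2$. For $|\xi|\le1/t_j$, two applications of Duhamel's formula give
$$\|R(\xi)\|_{(m_j)}\le\|[\xi\cdot T,\zeta\cdot T]\|_{(m_j)}\le\epsilon_jr_j|\zeta|\,m_j.$$
Since $G^*G=\int|\vartheta_j|^2R^*R\,d\xi$, it follows that $\|G\|_{(m_j)}^2\le2\epsilon_jr_j|\zeta|m_j^2$. So $e^{i\zeta_j\cdot x}V'_j-V'_je^{i\zeta_j\cdot T}$ is negligible.

Next let $V'':\HH\to\HH''$ be the Stinespring isometry of a unital completely positive lift of $\tau$. The module $(\HH'',2V''V''^*-1)$ represents $[\tau]$, and $K(\zeta)=e^{i\zeta\cdot x}V''-V''e^{i\zeta\cdot T}$ is compact. From a quasicentral approximate unit \cite{Arv}, choose compact operators $0\le u_j\le1$ such that
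$$K(\zeta)(1-u_j)^{1/2},\qquad[u_j^{1/2},e^{i\zeta\cdot T}],\qquad[(1-u_j)^{1/2},e^{i\zeta\cdot T}]$$
have norm at most $1/j$ for all $|\zeta|\le j/r_j$. This is possible because $K(\zeta)$ and $e^{i\zeta\cdot T}$ are norm-continuous in $\zeta$. Define the isometry
$$V_j=\big(V_j'u_j^{1/2},\ V''(1-u_j)^{1/2}\big):\HH\to L^2(\R^n,\HH)\oplus\HH''.$$
It is a compact perturbation of $(0,V'')$. With $\Delta_j(\zeta)=e^{i\zeta\cdot x}V_j-V_je^{i\zeta\cdot T}$, the sequence $\Delta_j(\zeta_j)$ is negligible. Hence $[P_j,e^{i\zeta_j\cdot x}]$ is negligible, where $P_j=V_jV_j^*$.

Let $X'$ be a compact polyhedral neighbourhood of $X$ that retracts onto $X$, and let $E$ be the spectral projection of $x$ for $X'$. Choose $f\in C_c^\infty(\operatorname{int}X')$ equal to $1$ on $X$. Write $f(x)=\int\hat f(\zeta)e^{i\zeta\cdot x}d\zeta$, and define $f(T)$ by the same integral. Then $1-f(T)$ is compact, and therefore negligible as a constant sequence, since $m_j\to\infty$. As $(1-E)f(x)=0$, the sequence
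$$(1-E)V_j=(1-E)V_j(1-f(T))-(1-E)\int\hat f(\zeta)\Delta_j(\zeta)\,d\zeta$$
is negligible.

On the range of $E$ put $F_j=E(2P_j-1)E$. This is a compact perturbation of $(-1)\oplus(2V''V''^*-1)$. So it is a Fredholm module over $C(X')$ that represents the image of $[\tau]$. The sequence $1-F_j^2=4EP_j(1-E)P_jE$ is negligible. The sequence $[F_j,ae^{i\xi\cdot x/r_j}]$ is negligible for $a=e^{i\zeta\cdot x}$, and by density for all $a\in C(X')$.

By Proposition \ref{key} for $X'$, the image of $[\tau]$ has dimension less than $d$. Applying the retraction and Fact \ref{cellular} gives $\dim[\tau]<d$, a contradiction.
\end{proof}

\begin{cor}\label{ext}
For $z\in\mathrm{Ext}(X)$ and a real number $q\ge1$, the following are equivalent.
\begin{enumerate}
\item $\dim z<2q$.
\item Some representative of $z$ has a completely positive lift that is multiplicative on $C^\infty(X)$ modulo $\LL^q$.
\item For some representative of $z$, the coordinates have self-adjoint lifts that commute modulo $\LL^q$.
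\end{enumerate}
In particular, for an integer $k\geq1$, the $\LL^k$-smooth elements of $\mathrm{Ext}(X)$ are exactly those that come from $X^{(2k-1)}$.
\end{cor}

\begin{proof}
We may assume $z\ne0$, so that $d=\dim z$ is odd.

Suppose $d<2q$. Take $\phi$ and $F$ from Theorem \ref{exist} and Proposition \ref{torus}. Make $\phi$ unital by adding $(1-\phi(1))$ times a point evaluation; this does not change the odd class. With $P=(1+F)/2$, we have $[P,\phi(f)]\in\LL^{2q}$ for smooth $f$. So $f\mapsto P\phi(f)P$ is multiplicative modulo $\LL^q$. Adding a trivial extension makes it injective in the Calkin algebra. Thus 1 implies 2, and clearly 2 implies 3.

Suppose 3 holds and $d\ge2q$. Then $d\ge3$ and the commutators lie in $\LL^{d/2}$. By H\"older's inequality and finite rank approximation, their Ky Fan norms are $o(m^{1-2/d})$. This contradicts Theorem \ref{tuple}.
\end{proof}

\section{Local index formula in optimal dimension}\label{final}

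We now combine the preceding sections.

\begin{thm}\label{main}
Let $A$ be a smooth Azumaya bundle on $X$ with arbitrary Dixmier-Douady class. Let $z$ be a class in $K^0(\bA)$ or $K^1(\bA)$ with $d=\dim z\ge1$.

\noindent$1)$. The class $z$ is represented by the spectral triple $\varsigma$ of a branched cycle on $\T^d$. For this triple, $\Lambda^{-d}\NN_a(\Lambda)$ has a finite limit for every $a\in\A$.

\noindent$2)$. The Connes-Chern character of $\varsigma$ is represented by the cocycle
$$(a_0,\dots,a_d)\longmapsto\frac{\kappa}{d!}\int_{\T^d}\tr\big(\phi(a_0)\,\dd\phi(a_1)\cdots\dd\phi(a_d)\big).$$
It is also represented by $C\circ\Chkr$, where
$$C(\eta)=\kappa\sum_i\int_{\T^d}\ch_i\wedge q_i^*\eta$$
is a current supported on $X^{(d)}$ and closed for the twisted differential.

\noindent$3)$. Every spectral triple representing $z$ satisfies the lower bound of Corollary \ref{weyl}. The class $z$ has a $p$-summable spectral triple if and only if $p>d$.

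\noindent$4)$. If $d\ge2$, then $z$ has a $p$-summable Fredholm module if and only if $p>d$. More precisely, some representative satisfies $\|[F,a]\|_{(m)}=O(m^{1-1/d})$ for all $a\in\A$, and none satisfies $\|[F,a]\|_{(m)}=o(m^{1-1/d})$ for all $a\in\A$.
\end{thm}

\begin{proof}
Part 1) is Theorem \ref{exist} together with Proposition \ref{torus}. For part 2), note that $\hat A(\T^d)=1$. The first formula is (\ref{pullback}) with $\gamma=0$, and the second is Theorem \ref{local}.

The existence statements in 3) and 4) are in Proposition \ref{torus}. A $p$-summable triple with $p\le d$ has $\NN_a(\Lambda)=o(\Lambda^d)$, which Corollary \ref{weyl} excludes.

For any Fredholm module, compactness gives $\|(1-F^2)a\|_{(m)}=o(m)$. So if the module represents $z$, then (\ref{lower}) gives
$$\liminf_{m\to\infty}m^{1/d-1}\sum_{a\in S}\|[F,a]\|_{(m)}\ge c.$$
For $d\ge2$, operators in $\LL^d$ have Ky Fan norms $o(m^{1-1/d})$. This proves 4).
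\end{proof}

\begin{remark}
If $A$ has finite rank, we may compress $\varsigma$ by $e=\phi(1)$. This gives a unital spectral triple with compact resolvent, as required in \cite{Zhang}, with the same class and dimension. Its operator is the Dirac operator of $\T^d$ coupled to the vector bundle $eL$.
\end{remark}

We end with three examples.
\begin{enumerate}
\item Let $M$ be closed, oriented and even dimensional. The class of the projective spectral triple restricts to a generator over an open top simplex, so it has dimension $\dim M$. Hence no spectral triple or Fredholm module in this class has a smaller degree of summability than Zhang's. The same holds for every class with a nonzero restriction to an open top simplex.

\item Let $X=\R P^{2k}$, without twist. Then $\mathrm{Ext}(X)=\Z/2^k$. The odd homology consists of one copy of $\Z/2$ in each of the degrees $1,3,\dots,2k-1$. Comparing orders in the Atiyah-Hirzebruch spectral sequence shows that an element of order $2^j$, $j\geq1$, has dimension $2j-1$. It is therefore $\LL^q$-smooth, for $q\ge1$, exactly when $q>j-\frac12$. For instance, a generator of $\mathrm{Ext}(\R P^4)$ cannot be realized with trace class commutators, while twice a generator can.

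\item Let $X=\mathrm{SU}(3)$, twisted by $k$ times a generator of $H^3(X,\Z)$, with $k\ge3$ odd. This twist has infinite order. The twisted de Rham cohomology vanishes, and $K^1(\bA)=\Z/k$ by \cite{MMS} and the universal coefficient theorem. The odd homology of $X$ lies in degrees $3$ and $5$, and the differential $H_3\to H_0$ is multiplication by $\pm k$. So every nonzero odd class has dimension $5$. Such a class has a $p$-summable representative exactly when $p>5$, although $HP_\bullet(\A)=0$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AK} E. Arthurs and J. L. Kelly, On the simultaneous measurement of a pair of conjugate observables, Bell System Tech. J. 44 (1965).
\bibitem{Arv} W. Arveson, Notes on extensions of $C^*$-algebras, Duke Math. J. 44 (1977).
\bibitem{BCW} P. Baum, A. Carey and B.-L. Wang, K-cycles for twisted K-homology, J. K-Theory 12 (2013).
\bibitem{BG} M.-T. Benameur and A. Gorokhovsky, Local index theorem for projective families, arXiv:1007.3667.
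\bibitem{Bl} B. Blackadar, \emph{K-Theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.
\bibitem{CW} A. Carey and B.-L. Wang, Riemann-Roch and index formulae in twisted K-theory, arXiv:0909.4848.
\bibitem{NDG} A. Connes, Noncommutative differential geometry, Publ. Math. IH\'ES 62 (1985).
\bibitem{CM} A. Connes and H. Moscovici, The local index formula in noncommutative geometry, Geom. Funct. Anal. 5 (1995).
\bibitem{DG} R. Deeley and M. Goffeng, Applying geometric K-cycles to fractional indices, arXiv:1211.1553.
\bibitem{DGL} R. Deeley, M. Goffeng and L. Lorenzo, Finite-summability in the noncommutative geometry of crossed products, arXiv:2611.19583.
\bibitem{Douglas} R. G. Douglas, On the smoothness of elements of Ext, in \emph{Topics in Modern Operator Theory}, Birkh\"auser, 1981, 63--69.
\bibitem{DV} R. G. Douglas and D. Voiculescu, On the smoothness of sphere extensions, J. Operator Theory 6 (1981), 103--111.
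\bibitem{EM} H. Emerson and R. Meyer, Euler characteristics and Gysin sequences for group actions on boundaries, Math. Ann. 334 (2006).
\bibitem{FF} H. Federer and W. Fleming, Normal and integral currents, Ann. of Math. 72 (1960).
\bibitem{Gong} G. Gong, Smooth extensions for finite CW complexes, Trans. Amer. Math. Soc. 342 (1994), 343--358.
\bibitem{Gor} A. Gorokhovsky, Characters of cycles, equivariant characteristic classes and Fredholm modules, Comm. Math. Phys. 208 (1999).
\bibitem{HR} N. Higson and J. Roe, \emph{Analytic K-Homology}, Oxford University Press, 2000.
\bibitem{KS} G. Kasparov and G. Skandalis, Groups acting on buildings, operator K-theory, and Novikov's conjecture, K-Theory 4 (1991).
\bibitem{MMS} J. Maldacena, G. Moore and N. Seiberg, D-brane instantons and K-theory charges, J. High Energy Phys. 11 (2001), 062.
\bibitem{MS} V. Mathai and D. Stevenson, On a generalized Connes-Hochschild-Kostant-Rosenberg theorem, Adv. Math. 200 (2006); arXiv:math/0404329.
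\bibitem{Mos} H. Moscovici, Eigenvalue inequalities and Poincar\'e duality in noncommutative geometry, Comm. Math. Phys. 184 (1997).
\bibitem{RS} J. Rosenberg and C. Schochet, The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, Duke Math. J. 55 (1987).
\bibitem{Segal} G. Segal, K-homology theory and algebraic K-theory, in \emph{K-Theory and Operator Algebras}, Lecture Notes in Math. 575, Springer, 1977.
\bibitem{VW} C. Vafa and E. Witten, Eigenvalue inequalities for fermions in gauge theories, Comm. Math. Phys. 95 (1984).
\bibitem{Wang} B.-L. Wang, Geometric cycles, index theory and twisted K-homology, arXiv:0710.1625.
\bibitem{Zhang} D. Zhang, Projective Dirac operators, twisted K-theory, and local index formula, arXiv:1008.0707.
\end{thebibliography}

\end{document}
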